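# Colouring claw-free graphs of bounded stability number in polynomial time

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Colouring is NP-hard on claw-free graphs and on $4K_1$-free graphs [KKTW]. Lozin and Malyshev [LM] classified its complexity for classes defined by forbidden induced subgraphs on at most four vertices, leaving three minimal open cases:

1. (claw, $4K_1$)-free graphs;
2. (claw, $4K_1$, $K_2+2K_1$)-free graphs, called *antiprismatic*;
3. $(C_4,4K_1)$-free graphs.

All three are still listed as open in [HJT] and in [RT] (June 2026). For the first two, polynomial algorithms were known for subclasses, notably:

- (claw, $4K_1$, $K_5-e$)-free graphs [FHHM];
- (claw, $4K_1$, bridge, $C_4$-twin)-free graphs [CHL];
- complements of non-orientable prismatic graphs [PRT];
- bridge-free antiprismatic graphs [RR].

We settle cases 1 and 2, and allow any fixed bound on the stability number.

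**Theorem 1.** For every fixed $r$, there is a deterministic polynomial-time algorithm that optimally colours every claw-free graph $G$ with $\alpha(G)\le r$.

This also settles the (claw, $K_2+2K_1$)-free case, which is equivalent to case 2 [LM]. The degree of our polynomial is very large.

**Method.** We follow the approach of Chudnovsky, Fradkin and Plumettaz [CFP] to the Erdős–Lovász Tihany conjecture. They reduce homogeneous pairs, apply the Chudnovsky–Seymour structure theorem, and balance colour classes so that matching theory applies in the complement.

Computing an optimum requires two further ingredients. If few twin classes meet all stable triples, we show that local search is exact (Section 3). Otherwise we place the graph on a circle (Section 4) and combine an integral linear program with dynamic programming (Section 5).

To *guess* means to try polynomially many possibilities.

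## 2. Reductions

We use the terminology and basic classes of [CS1, CS5]; see also the appendices of [CFP]. A *thickening* replaces each vertex of a trigraph by a nonempty clique, its *bag*. The semiadjacent pairs form a matching, and we call them and their bags *fuzzy*. All other pairs of bags are complete or anticomplete, as in the trigraph.

Apply the following reductions for as long as possible.

**(R1)** Suppose that $G$ is disconnected (put $K=\emptyset$), or that for some edge $ab$ the set $K=N[a]\cap N[b]$ is a clique and $G-E(K)$ is disconnected. Colour separately the subgraphs of $G$ induced on the components of $G-E(K)$. Permuting colours combines these colourings, using the larger of $|K|$ and the maximum of their numbers of colours.

**(R2)** King and Reed [KR, Theorem 2.1] delete edges inside homogeneous pairs of cliques, in polynomial time, to obtain a *skeletal* claw-free graph with the same chromatic number. Colourings lift in polynomial time. In a skeletal graph, the edges between the two sides of a homogeneous pair of cliques lie in one clique. Thus each side has at most two twin classes, and their neighbourhoods are nested. The reduction preserves $\alpha$, since it changes only pairs that already have a non-edge.

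The first reduction partitions the vertices and the second deletes edges, so the total work is polynomial. Assume from now on that neither applies.

For a tripartite graph with parts $A,B,C$, its *table* lists all $(t,m_{AB},m_{BC},m_{CA})$ for which there is a vertex-disjoint packing of $t$ triangles and the indicated numbers of edges. It includes one packing for each entry.

**Lemma 2.** Graphs of bounded clique-width and bounded stability number can be optimally coloured in polynomial time. If such a graph is partitioned into three cliques, the table of its complement can also be computed in polynomial time.

*Proof.* Find an expression of bounded width [OS], and include the part of each vertex in its label. For each subexpression, record which numbers of stable sets with each multiset of labels occur in a packing. There are polynomially many states. A union may merge sets from its two sides. A join discards states containing a set with both joined labels. ∎

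We use the following standard *column principle*. Suppose vertices have boundedly many labels and are partitioned into columns of bounded clique-width. If adjacency between different columns depends only on labels, then the graph has bounded clique-width.

**Theorem 3** ([CS5]; see [CFP, 2.1]). Every connected claw-free graph satisfies one of the following.

- (a) It is a thickening of an icosahedral trigraph (at most 12 vertices) or of a long circular interval trigraph.
- (b) It has a nontrivial strip-structure in which each strip has one or two ends, and each two-ended strip is a single vertex or belongs to $\mathcal Z_1,\dots,\mathcal Z_5$.
- (c) Its vertex set is the union of three cliques.
- (d) It is a thickening of an antiprismatic trigraph.

**Lemma 4.** In cases (a) and (b), $G$ can be optimally coloured in polynomial time.

*Proof.* An icosahedral thickening has boundedly many twin classes. Ordering each bag by its nested neighbourhoods shows that a skeletal thickening of a circular or linear interval trigraph is a circular or linear interval graph. Circular interval graphs can be recognised and coloured in polynomial time [DHH, OBB].

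In case (b), the strips correspond to the edges of a root multigraph. Each root vertex gives a clique, and all edges between strips lie in these cliques. By (R1), every strip has two ends.

Each strip has bounded clique-width:

- A strip in $\mathcal Z_1$ is a linear interval graph. It splits greedily into at most $r$ consecutive cliques, with edges only within a clique or between consecutive cliques. Interleave their orders so that adjacency between consecutive cliques depends only on which vertex comes first. This gives an expression of bounded width.
- For $\mathcal Z_2$, use as columns the bags of $\{a_i,b_i,c_i\}$.
- A strip in $\mathcal Z_3$ comes from the line graph of a graph with a three-vertex cover, with one pair altered. Use a column for each vertex outside the cover, and one for the remaining bags.
- Strips in $\mathcal Z_4,\mathcal Z_5$ have boundedly many bags.

Call a strip *large* if it has a vertex in neither end clique. There are at most $r$ large strips, and the root multigraph has matching number at most $r$. So it has a vertex cover $Y$ of size at most $4r$ containing both ends of every large strip.

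The other strips between two given root vertices together have at most five twin classes, because their vertices lying in exactly one end clique form a homogeneous pair. Label each vertex by the cliques at $Y$ containing it. Take one column for each large strip, one for the remaining strips with both ends in $Y$, and one for the strips at each root vertex outside $Y$. The column principle and Lemma 2 apply. ∎

In cases (c) and (d), $\alpha(G)\le3$. Put $H=\overline G$. **From now on, adjacency refers to $H$ unless stated otherwise.** A vertex is *core* if it lies in a triangle. A *$t$-partition* is a partition of $V=V(H)$ into $t$ triangles and some edges.

Two colour classes of a claw-free graph induce paths and even cycles, so Kempe changes make all class sizes differ by at most one. Hence $k$-colouring $G$ is a matching problem if $|V|\le2k$. Otherwise it is equivalent to finding a $(|V|-2k)$-partition. It remains to find a $t$-partition for a given $t\ge1$, if one exists.

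### Prismatic graphs

A graph is *prismatic* if every vertex outside a triangle has exactly one neighbour in it. In case (d), the bags are the vertices of a prismatic graph $\Pi$, where we regard fuzzy pairs as edges. A fuzzy pair either has both ends in no triangle, or lies in a triangle that is the only triangle containing either end [CS1].

Split bags that lie in no triangle into single vertices. If a vertex of a remaining fuzzy bag has no neighbour in the other bag of its pair, make it a new vertex of $\Pi$. These operations keep $\Pi$ prismatic. We may therefore assume:

> Each bag is entirely core or entirely non-core. Each fuzzy pair lies in a triangle of $\Pi$, and neither end lies in another triangle.

For a tripartite graph with parts $A,B,C$, call the pairs in $A\times B$, $B\times C$ and $C\times A$ *forward*. A *worn chain* is an ordered partition into *terms* such that, for $u$ in an earlier term than $v$:

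- if $uv$ is an edge, then $(u,v)$ is forward;
- if $(u,v)$ is forward and $u$ or $v$ is core, then $uv$ is an edge.

**Theorem 5.**

- (a) [CS5] The complement of a three-cliqued claw-free graph has a worn chain in which every term is the complement of a thickening of a member of $\mathcal{TC}_1,\dots,\mathcal{TC}_5$, up to permuting the parts. The class $\mathcal{TC}_4$ is antiprismatic. In the other four classes, every vertex of the trigraph is in a stable triple.
- (b) [CS1] A 3-coloured prismatic graph has a worn chain whose terms are triangle-free, $L(K_{3,3})$, or canonically coloured paths of triangles.
- (c) [CS1, PRT] A prismatic graph that is not 3-colourable is a cycle of triangles, or has at most ten vertices meeting all its triangles.

For non-orientable graphs, (c) is [PRT, Lemma 3.1]. By [CS1], the orientable alternatives to a cycle of triangles are graphs that are not 3-substantial, rings of five, and mantled $L(K_{3,3})$. Their definitions give hitting sets of size at most 2, 10 and 9, respectively.

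## 3. When few bags meet all triangles

**Proposition 6.** Suppose that at most 100 vertices meet all triangles of $\Pi$. Then a $t$-partition can be found in polynomial time, if one exists.

Call these vertices $c_1,\dots,c_h$ the *centres*. We may replace a fuzzy centre by the third vertex of its triangle. The centre bags are then twin classes, which we guess. Guess also the number $t_j$ of triangles assigned to $c_j$, and delete $t_j$ vertices of its bag.

Give an edge *colour* $j$ if both ends are adjacent to $c_j$. An edge has at most one colour. We need a perfect matching with at least $t_j$ edges of each colour $j$; call such a matching *feasible*. The *deficit* of a matching with $n_j$ edges of colour $j$ is $\sum_j\max(0,t_j-n_j)$.

**Lemma 7.** There is an absolute constant $D$ with the following property. Suppose a feasible matching exists, and let $K$ be the set of coloured edges of a perfect matching with positive deficit. Then some perfect matching with smaller deficit contains all but at most $D$ edges of $K$.

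This proves Proposition 6. Start with any perfect matching. Try deleting at most $D$ edges of $K$ and adding at most $D+1$ coloured edges so as to lower the deficit, and test whether the result extends to a perfect matching. Repeat.

The use of Ramsey's theorem on alternating cycles below is in the spirit of [ES].

*Proof of Lemma 7.* Choose a perfect matching $P\supseteq K$ and a feasible matching $P^*$ so that $P\cup P^*$ has as many components as possible. We may assume $P$ is not feasible. Fix a cycle of $P\cup P^*$. By maximality:

- no replacement of uncoloured edges splits the cycle;
- no two twins are at even distance on it, since exchanging their $P^*$-partners would split it.

In particular, each bag meets the cycle at most four times.

A *window* consists of 15 consecutive vertices. Its *pattern* records the edges in $P$, all adjacencies within the window and to the centres, which vertices share a bag, and which bags are fuzzy. Fix a large constant $m$. A window is *typical* if it is one of $m$ windows with the same pattern that avoid the centre bags and pairwise share no bag. All but boundedly many windows are typical.

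A *stretch* is a maximal subpath of coloured edges. Its *outer neighbours* are the vertices just before and after it. We study the stretches at the middle of a typical window. Superscripts denote different copies of this window, always with $i\ne i'$. These copies together contain no triangle, and:

**(T)** If $xy$ has colour $j$, then a vertex outside the bags of $x,y,c_j$ is adjacent to exactly one of $x,y,c_j$.

A stretch meeting a fuzzy bag stays inside that pair of bags, so it has at most three edges. Now let $s_0\dots s_\ell$, with $\ell\ge2$, be a coloured subpath in non-fuzzy bags. Its vertices at even distance lie in different bags.

**(1) $s_k^i$ is adjacent to $s_{k+2}^{i'}$.**

By (T), $s_k^i$ is adjacent neither to the centre of $s_{k+1}s_{k+2}$ nor to $s_{k+1}^{i'}$. Apply (T) once more.

**(2) If $w$ in the window is adjacent to $s_0$, then either $w$ is adjacent to $s_2$, or $w^i$ is adjacent to $s_0^{i'}$ for all $i\ne i'$.**

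Suppose $w$ is not adjacent to $s_2$. Then $w$ is outside the bags of $s_0,s_1,s_2$. By (T), it misses $s_1$ and the centre of $s_0s_1$, and so sees the centre of $s_1s_2$. Thus $w^i$ misses $s_1^{i'}$ and sees $s_0^{i'}$.

**(3) $\ell\le3$.**

Suppose $\ell\ge4$. By (1) and (T), $s_0^i$ misses $s_3^{i'}$ and the centre of $s_2s_3$. Since $s_0$ misses $s_2$, it sees $s_3$, and therefore misses the centre of $s_3s_4$. Hence $s_0^i$ sees $s_4^{i'}$. Now $s_0^1s_2^2s_4^3$ is a triangle, a contradiction.

**(4) If $u$ is the outer neighbour at $s_0$ of such a stretch, then $u$ sees $s_2$. If $\ell=3$, then $u^i$ sees $s_3^{i'}$.**

The second alternative in (2) would let us exchange two uncoloured edges and split the cycle. So $u$ sees $s_2$. If $\ell=3$, then $u$ is not a twin of $s_3$, so it misses the centre of $s_2s_3$. Also $u^i$ misses $s_2^{i'}$, as both see $s_0^i$. Apply (T).

**(5) There is no odd stretch at the middle of a typical window.**

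Suppose there is one. List its copies in cyclic order, with ends $a_i,b_i$ and outer edges $u_ia_i,b_iv_i$. These outer edges all belong to the same matching. By (T) or (4), each $u_i$ and $v_i$ sees an end of every other copy.

By Ramsey's theorem, there are four copies and pairs $\alpha,\beta\in\{a,b\}^2$ with the following property. Each $u_i$ sees the $\alpha_1$-end of earlier copies and the $\alpha_2$-end of later copies, and $\beta$ describes the $v_i$ in the same way. Up to reversing the cycle, one of these rows applies.

| $\alpha$ | $\beta$ | New outer edges |
|---|---|---|
| $(a,a)$ | any | $u_1a_2,\ u_2a_1$ |
| $(a,b)$ | $(\ast,a)$ | $u_2a_1,\ u_1b_2,\ v_2a_3,\ u_3a_2$ |
| $(a,b)$ | $(a,b)$ | $u_2a_1,\ u_1b_2,\ v_2b_3,\ v_3a_2$ |
| $(b,a)$ | $(\ast,a)$ | $v_1a_2,\ u_2a_3,\ u_4b_2,\ u_3b_1,\ v_2a_4$ |
| $(b,b)$ | $(a,a)$ | $v_1a_3,\ u_2b_3,\ u_3b_1,\ v_3a_2$ |

Each row replaces the old outer edges on the same vertices and splits the cycle, a contradiction.

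The *port* of a vertex is the pair of ends of a two-edge stretch if the vertex is one of them, and otherwise is the vertex alone. Call an uncoloured edge of the cycle *good* if the ports of its ends are complete to each other.

**(6) An uncoloured edge $xy$ at the middle of a typical window is good.**

The two ends of a fuzzy two-edge stretch share a bag, so such stretches cause no difficulty. If $x$ has port $\{x,x'\}$, then $y$ sees $x'$ by (4). If also $y$ has port $\{y,y'\}$, then $x$ sees $y'$. Were $x',y'$ nonadjacent, (2) would show that $(x')^i$ sees $y^{i'}$. By (1), these two vertices would form a triangle with $x^{i'}$.

Call a two-edge stretch a *switch* if both its outer edges are good. We have shown that each cycle has only boundedly many coloured edges outside switches.

Starting from $P$, we may independently change the chosen edge in any switch, and flip any cycle with its switches contracted. In each switch, the end left uncovered takes the outer edge, which is possible by goodness. Each operation removes boundedly many coloured edges and has a bounded change vector in $\mathbb Z^h$. Here we ignore any colours gained by outer edges, which can only help. The change vectors sum to $d$, the difference between the colour counts of $P^*$ and $P$.

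For each $j$, adjoin $|d_j|$ copies of $-\operatorname{sgn}(d_j)e_j$ to these vectors. Partition the resulting multiset into minimal zero-sum multisets, whose sizes are bounded by Dickson's lemma. Choose a part containing an adjoined $-e_j$, where $P$ has fewer than $t_j$ edges of colour $j$. Its operations move every colour count weakly towards that of $P^*$ without passing it, and increase count $j$. The deficit drops. ∎

## 4. Frames

A *frame* for $H$ uses the circle $\mathbb R/3N\mathbb Z$, with $N\ge100$. Each vertex $v$ occupies an arc $[v^-,v^+]$, which is an integer point or a unit arc with integer ends. Let $d(u,v)$ be the distance between the arcs. A *station* is a triple of integer points $\{x,x+N,x+2N\}$, of one of three kinds.

**Box.** Its points carry only core vertices, possibly none. The table of the graph they induce is given.

**Free station.** Its points carry only non-core vertices. Both neighbouring stations are empty boxes.

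**Fan.** Its points $x,x+N,x+2N$ carry sets $X,R,L$. Here $X=\hat X\cup X^\circ$, where $\hat X\ne\emptyset$, $R$ and $L$ are core, and $X^\circ$ is non-core. The arcs $[x+N-1,x+N]$ and $[x+2N,x+2N+1]$ carry core sets $M^-$ and $M^+$.

If $M^+\ne\emptyset$, then the next station is a fan with $X$-point $x+N+1$, and $M^+$ is its set $M^-$. We call this set a *link*. The symmetric condition holds for $M^-$. Only links occupy unit arcs. Each fan is of one of two types.

- *Narrow.* The set $\hat X$ is complete to $M^-\cup R\cup L\cup M^+$. All edges between $M^-\cup R$ and $L\cup M^+$ join $R$ to $L$. The components $(R_e,L_e)$ of $H[R\cup L]$, called *leaves*, have both sides nonempty. Each vertex of $X^\circ$ is complete to one side of each leaf and anticomplete to the other.
- *Wide.* Here $R=L=\emptyset$, and the fan is linked to two narrow fans. The sets $M^-,\hat X,M^+$ have partitions with a common index set. Vertices of $\hat X$ and $M^\pm$ are adjacent exactly when their indices agree. Vertices of $M^-$ and $M^+$ are adjacent exactly when their indices differ.

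Finally, we require:

- **(F1)** If $d(u,v)>N$ and $u$ or $v$ is core, then $uv$ is an edge.
- **(F2)** If $d(u,v)<N$, then $uv$ is not an edge, except for the $\hat X$–$M^\pm$ edges above.

Three arcs at pairwise distance at least $N$ are the points of a station. Checking the exceptional edges in (F2) now shows that there are three kinds of triangles:

- triangles inside a box;
- a leaf edge together with a vertex of $\hat X$;
- a link vertex together with a neighbour in each of its two sets $\hat X$.

**Proposition 8.** Suppose $H$ has a triangle. A frame can be found in polynomial time if $H$ is tripartite, or if $\Pi$ is a cycle of triangles $X_1,\dots,X_{2n}$ with $n\ge100$.

We need one more kind of table. A tripartite graph is a *staircase* if its parts can be ordered so that, whenever a forward pair $(p,q)$ is an edge, so is $(p',q')$ for all $p'\le p$ and $q'\ge q$. Such orders can be found by sorting neighbourhoods.

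**Lemma 9.** The table of a staircase can be computed in polynomial time.

*Proof.* By exchanging vertices, we may assume that in $A$ the ends of the packed $AB$-edges precede those of the packed $CA$-edges. Guess a corresponding split into a prefix $A'$ and a suffix $A''$. Do the same cyclically for $B$ and $C$.

Let $Z$ be the set to be covered by triangles, with $t$ vertices in each part. If each two parts of $Z$ have a perfect matching, then the order-preserving matchings exist and form $t$ triangles. By König's theorem, the requirements on $A,B$ are
$$|Z\cap A_0|+|Z\cap B_1|\ge t,\qquad |(A'\cap A_0)\setminus Z|+|(B''\cap B_1)\setminus Z|\ge m_{AB},$$
for every prefix $A_0$ and suffix $B_1$ that together cover all $AB$-edges. The other two pairs of parts are similar. These are integer difference constraints on the numbers of vertices of $Z$ in prefixes, and shortest paths solve them. ∎

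*Proof of Proposition 8.*

**Paths and cycles of triangles.** We use the definitions (P1)–(P7) and (C1)–(C6) of [CS1], reproduced in [CFP, Appendix A]. They give stable sets $X_j$, subsets $\hat X_{2i}\subseteq X_{2i}$, and partitions $X_{2i+1}=L_{2i+1}\cup M_{2i+1}\cup R_{2i+1}$.

Take $N=n$ for a cycle, where $n\equiv2\pmod3$, and $N\ge n+2$ for a path. Put $x_i=i(N+1)$, and place
$$X_{2i}\text{ at }x_i,\quad R_{2i-1}\text{ at }x_i+N,\quad L_{2i+1}\text{ at }x_i+2N,\quad M_{2i+1}\text{ on }[x_i+2N,x_i+2N+1].$$

Then $X_j$ lies within $1/2$ of $-jN+j/2$. The pairs at distance exactly $N$ are those between $X_{2i}$ and $R_{2i-1}\cup L_{2i+1}$, and those between $M_{2i-1}\cup R_{2i-1}$ and $L_{2i+1}\cup M_{2i+1}$. Any other pair in $X_j\times X_{j'}$, with $j<j'$, has distance greater than $N$ exactly when $j'-j\equiv2\pmod 3$. The defining conditions therefore give (F1) and (F2). Fan $i$ is narrow if $|\hat X_{2i}|=1$ in $\Pi$, and wide otherwise.

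Unless $\Pi$ has just one triangle, each vertex of each $\hat X_{2i}$ lies in at least two triangles. So fuzzy pairs occur only in leaves, and the description passes to $H$.

We can recover this description from $H$:

- The vertices of the sets $\hat X$ are those whose neighbourhood has at least two nontrivial components.
- Join two such vertices if they share a triangle. This gives a blow-up of a path or cycle. Its twin classes, refined by the tripartition in the path case, are the sets $\hat X$ in order.
- The triangles then determine the links and the sets $R\cup L$.
- The tripartition, or in a cycle adjacency to the set $\hat X$ two fans later, separates $R$ from $L$.
- A non-core vertex belongs with the unique $\hat X$ that has the same neighbours in the other sets $\hat X$ and, in a path, lies in the same part.

**The tripartite case.** Every triangle dominates $H$, so a tripartition can be found by precolouring a triangle and using 2-SAT.

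For each forward pair $(u,v)$, draw $u\to v$ if it is an edge. Draw $v\to u$ if it is a non-edge with a core end. Worn chains are exactly the ordered partitions in which no arc goes backwards. Thus the strong components, in topological order, form a worn chain. Triangles lie inside components, so no term has a nontrivial worn chain of its own.

A triangle-free term becomes a free station. Consider a term with a triangle. It has no vertex complete to one other part and anticomplete to the third, since such a vertex would be a source or sink. Apply Theorem 5(a).

Suppose first that the term comes from an antiprismatic trigraph. By Theorem 5(b), its graph $\Pi$ is $L(K_{3,3})$ or a path of triangles. The former gives a box by Lemma 2. So does a path with one triangle, since any non-core vertex would be a source or sink. Other paths give fans as above.

In every other case we claim that the term is a box. The core vertices of a fuzzy pair form a homogeneous pair in $G$. A non-core vertex $z$ in the bag of $u$ requires a fuzzy pair $uv$ such that every stable triple of the trigraph containing $u$ contains $v$. Moreover, $z$ then has no neighbour in the bag of $v$. We exclude this in each class.

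- **$\mathcal{TC}_1$.** The three covering vertices of the root graph have degree at least three. Hence $u$ is in a stable triple avoiding $v$.

- **$\mathcal{TC}_3$.** Up to symmetry, either $(u,v)=(a_i,c_i)$ and $b_i$ is absent, or $(u,v)=(a_0,b_0)$ and $b_0$ is the only vertex of its part. In both cases $z$ is a source or sink.

- **$\mathcal{TC}_5$**, in the notation of [CFP, Appendix C]. In the first family, $u\in\{v_3,v_4\}$ and $z$ is a source or sink. The same holds in the second family if $u\in\{v_3,v_6\}$. Otherwise, up to symmetry, $u=v_1$, the vertex $v_4$ is absent, and $v_5$ is absent or strongly adjacent to $v_7$ in the trigraph. Merging the bags of $v_5,v_6$ exhibits a thickening of a seven-vertex antiprismatic trigraph, which was treated above.

- **$\mathcal{TC}_2$.** No defining circular interval passes from one part through a second to the third, since a vertex would then lie in no stable triple. The circular order, refined by the nested neighbourhoods within fuzzy bags, therefore makes the term a staircase. Suppose $z\in A$ is non-core. Let $E$ consist of the vertices of $A$ before $z$, the non-neighbours of $z$ in $B$, and the neighbours of $z$ in $C$. No triangle meets both $E$ and its complement, and monotonicity shows that no arc enters $E$. So $E$ is empty, and $z$ is a source.

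Thus these terms are entirely core. Lemma 9 gives the table for $\mathcal{TC}_2$. The other three classes have bounded clique-width, by the arguments used for $\mathcal Z_3$, $\mathcal Z_2$ and $\mathcal Z_4$, so Lemma 2 applies.

Place the terms in order, with $A,B,C$ inside $(0,N)$, $(N,2N)$, $(2N,3N)$. Reverse and translate each path of triangles as needed to match its parts. Put an empty box before and after each term, and add more until $N\ge100$. The worn-chain conditions give (F1) and (F2) between terms. ∎

## 5. Partitions in a frame

**Proposition 10.** Given a frame, a $t$-partition can be found in polynomial time, if one exists.

### 5.1 Gates

A *gate* is a point of a box or the $R$-point of a fan. The following edges are *irregular*, and each is assigned a gate.

- A box edge between points $q$ and $q+N$ has gate $q$.
- An edge between $M^-\cup R$ and $L\cup M^+$ has the gate of that fan.
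- An edge between a link and the set $\hat X$ of one of its fans has the gate of its other fan.

Let $J$ be $H$ without its irregular edges. For a gate $q$, let $Q_q$ be the set of vertices whose arcs meet $[q,q+N]$. This set is stable in $J$, and contains both ends of every irregular edge with gate $q$. A gate is *active* in a partition if one of the partition's two-vertex parts is an irregular edge with that gate.

**Lemma 11.** Take a $t$-partition with as few irregular edges as possible among its two-vertex parts.

- (a) If $q$ is active, every $J$-edge of the partition has exactly one end in $Q_q$.
- (b) If some gate is active, then after rotating the circle the active gates consist of $0=q_1<\dots<q_s\le N-10$ and possibly some gates with residues in $[-9,9]$ modulo $N$.

*Proof.* (a) Let $q=0$, and let $ab$ be an irregular edge of the partition with this gate. Up to reflection, $a$ occupies $\{0\}$ or $[-1,0]$, and $b$ occupies $\{N\}$, $[N,N+1]$ or $\{N-1\}$. In the last case $b$ is in the previous set $\hat X$.

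Suppose a $J$-edge $w'w$ of the partition avoids $Q_0$. We may take $w'$ inside $[N+1,2N-1]$ and $w$ inside $[2N+1,3N-1]$.

We have $d(a,w')>N$ unless $a$ occupies $[-1,0]$ and $(w')^+=2N-1$. In that case $w$ is at the $L$-point $3N-1$, making $w'w$ irregular. So $aw'\in E(J)$.

The symmetric argument gives $bw\in E(J)$ if $b^-=N$. If $b$ is at $N-1$, then either $d(b,w)>N$ or $w$ is in the set $L$ of $b$'s fan. Again $bw\in E(J)$. Replacing $ab,w'w$ by $aw',bw$ contradicts minimality.

(b) The ends of an irregular edge with gate $q$ lie within distance one of $q$ and $q+N$. If two active gates were at distance at least $N+3$, we could replace their edges $ab,a'b'$ by the $J$-edges $aa',bb'$.

So choose two active gates $0,g$ at maximum distance $g\le N+2$. Any active gate outside $[0,g]$ lies in $[3N-g,2g]\subseteq[2N-2,2N+4]$. This proves (b). ∎

### 5.2 Counts

The *classes* are the three parts of each box and the sets $\hat X,R,L,M^\pm$. Each class consists of twins in $J$, except that $X^\circ$ may distinguish different leaves within $R$ or $L$.

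A *count vector* specifies:

- the number of triangles in each box, each narrow fan and each link;
- the number of irregular edges between each pair of classes.

Each count has a *location* modulo $N$: its station, the midpoint of its link, or its gate. It concerns only vertices whose arcs lie within distance one of that location modulo $N$.

Let $\nu_e$ be the matching number of leaf $e$. A count vector is realised by a disjoint packing exactly when the following *local conditions* hold.

1. The counts in each box belong to its table.
2. Each narrow fan uses at most $\sum_e\nu_e$ leaf edges, including those in triangles.
3. In each wide fan, $H[M^-\cup\hat X\cup M^+]$ has a matching with the required three numbers of edges, including those in link triangles.
4. No class supplies more vertices than it has.

For sufficiency, first choose the packings in conditions 1–3. All remaining required adjacencies are between complete pairs of classes. Condition 3 can be tested by the column principle and Lemma 2. The locations occurring in one condition differ by at most two.

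A *leaf choice* distributes the leaf edges used in each fan as integers $0\le y_e\le\nu_e$. The counts and the leaf choice determine, up to exchanging twins, the *residual graph* obtained from $J$ by deleting the packed vertices. We need this graph to have a perfect matching.

**Lemma 12.** Consider either of these problems:

- (i) $S=V$, and all counts are considered;
- (ii) $S=Q_q\mathbin\triangle Q_{q'}$ for gates $0\le q<q'\le N-10$, and the counts located in $[q-3,q'+3]$ are considered.

Suppose we prescribe all irregular counts, all triangle counts within distance two of a nonzero irregular count, and the sum of the triangle counts. In (ii), we also prescribe all counts within distance three of $q$ or $q'$.

In polynomial time we can find the remaining counts and a leaf choice so that the local conditions on these counts hold and the residual graph on $S$ has a perfect matching, or decide that this is impossible.

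*Proof.*

**Step 1: a linear program.** Use a variable for each unprescribed box or link count, and a variable $y_e$ for each leaf. In (ii), use leaf variables only at stations strictly between $q$ and $q'$. Other leaf choices do not affect the residual graph on $S$. The sum of all variables is a prescribed integer.

Order the variables cyclically by location, with any order on the leaves of a fan. The local conditions and prescriptions are integer bounds on sums over cyclic intervals. This is immediate except for condition 3.

If condition 3 involves a variable, its irregular counts are zero. Each index then supplies at most $|\hat X_i|$ edges in total, and at most $|M_i^\pm|$ on each side. Summing over indices, the condition consists of bounds on the two consecutive link counts and on their sum. Let $\mathcal B$ be the polytope defined by all these bounds and the prescribed total.

Regard each $R_e$, each $L_e$, each class other than $R,L$, and each non-core vertex as one *node* of $J$. Keep the three classes of an empty box as core nodes of size zero, with adjacency given by (F1). Let $u_v(y)\ge0$ be the residual size of node $v$ if it lies in $S$, and zero otherwise.

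The total weight is a fixed integer. We may assume it is even, say $2p$. Let $\mathcal P\subseteq\mathcal B$ consist of the points for which there is a fractional perfect matching with degrees $u(y)$. Writing $\Gamma$ for neighbourhoods, this is equivalent to Hall's inequalities
$$u(\Gamma(I))\ge u(I)\quad\text{for all node sets }I.$$
By Farkas' lemma, it is also equivalent to $\varphi\cdot u\le0$ for every *potential* $\varphi$, meaning a function with $\varphi(v)+\varphi(w)\le0$ on every edge.

We show that $\mathcal P$, if nonempty, is integral. It suffices to show that every integer objective has an integer maximum on it.

**Step 2: ordering the leaves.** Fix such an objective. By LP duality there is one potential $\varphi$ for which the maximum over
$$\{y\in\mathcal B:\varphi\cdot u(y)\le0\}$$
equals the maximum over $\mathcal P$. Raise $\varphi$ on the leaf nodes, one at a time, as far as possible while it remains a potential. This preserves the property, since $u\ge0$.

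In a narrow fan, every neighbour of a leaf node sees a side of every leaf of that fan. Therefore $\min(\varphi(R_e),\varphi(L_e))$ is independent of $e$. Order the leaves by increasing $\varphi(L_e)-\varphi(R_e)$. Then $\varphi(R_e)$ is nonincreasing and $\varphi(L_e)$ is nondecreasing.

Form $J'\supseteq J$ by joining each $x\in X^\circ$ to every leaf node $z$ of its fan with $\varphi(x)+\varphi(z)\le0$. Now $x$ sees a suffix of $R$ and a prefix of $L$.

Let $\mathcal P'\supseteq\mathcal P$ be the corresponding polytope for $J'$. Since $\varphi$ is a potential of $J'$, the objective has the same maximum on both polytopes. It remains to prove that $\mathcal P'$ is integral.

**Step 3: only intervals matter.** Work in $J'$. Order the set $W$ of core nodes cyclically by the midpoints of their arcs, breaking ties by the leaf order. Intervals of $W$ may be empty or all of $W$. We need three properties.

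**(A)** For every node $v$, the set $\Gamma(v)\cap W$ is a nonempty interval. This follows from (F1), (F2) and the ordering of the leaves.

Write $v\approx w$ if their intervals in (A) intersect or contain consecutive nodes. For any $\approx$-connected set $I$, the set $\Gamma(I)\cap W$ is an interval.

**(B)** Consecutive core nodes are $\approx$-related, as are nodes with a common neighbour.

The first assertion holds because consecutive core nodes are at most three apart and $N\ge100$. The second is clear for a common core neighbour. A common neighbour in $X^\circ$ can be replaced by $\hat X$. Finally, a neighbour of a vertex at a free point $x$ sees one of the consecutive core nodes at $x-1,x+1$.

**(C)** The non-neighbours of a core node $v$, other than $v$, split into stable sets $K^-,K^+$. Their core parts are the intervals immediately before and after $v$.

All these nodes are within distance $N$ of $v$. Split them by position, using the leaf order at the same point. Nodes of $X^\circ$ at that point may go on either side.

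An edge within $K^+$ would join a point node at $v^+$ to a node starting at $v^++N$. It would thus go from $X$ to $R$, or from $L$ to $X$. In the first case $v=\hat X$ sees all of $R$. In the second, $v=L_e$, and a neighbour of a later node of $L$ also sees $v$. Both are impossible. The argument for $K^-$ is symmetric.

We claim that Hall's inequalities follow from these necessary conditions:

- **(H1)** $u(\Gamma(I))\ge u(I)$ for every $\approx$-connected set $I$ of non-core nodes;
- **(H2)** $u(Q)\le p$ for every stable set $Q$ such that $Q\cap W$ is an interval.

Assume both. By (B), different $\approx$-components of a set have disjoint neighbourhoods. So (H1) holds for every non-core set.

Let $I$ be a minimal set violating Hall's inequality. It is $\approx$-connected and contains a core node $v$. It is also stable, because $I\setminus\Gamma(I)$ violates the inequality too.

Let $T$ be the complement of $\Gamma(I)$. Then $T\cap W$ is an interval, and
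$$u(\Gamma(T))\le2p-u(I)<u(T).$$
By (B), one $\approx$-component $T_1$ of $T$ contains $T\cap W$ and $I$. The other components are non-core, so $T_1$ violates Hall's inequality.

Let $U$ be the complement of $\Gamma(T_1)$. Then $I\subseteq U\subseteq T$, the set $U\cap W$ is an interval, and $u(U)+u(T_1)>2p$. Put $I'=U\cap T_1$ and $T'=U\cup T_1$. No edge joins $I'$ to $T'$. Their core parts are the intervals $U\cap W$ and $T\cap W$, which contain $v$ and avoid its neighbours.

Consequently the two sets $Q^\pm=I'\cup(T'\cap K^\pm)$ are stable and meet $W$ in intervals. But
$$u(Q^-)+u(Q^+)=u(I')+u(T')>2p,$$
contradicting (H2). The claim follows.

**Step 4: integrality.** List the core nodes of $S$ cyclically, and under each node list in order the variables that reduce its weight. This reads the cyclic sequence of variables three times in (i), and twice in (ii).

Since the sum of the variables is fixed, (H1) and (H2) are integer bounds on cyclic interval sums of variables. The same holds for the constraints of $\mathcal B$. Replace each interval that wraps around by its complement, as in [BOR]. The resulting matrix is an interval matrix and is totally unimodular. Thus $\mathcal P'$, and hence $\mathcal P$, is integral.

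Adding edge variables gives a polynomial-size linear program projecting onto $\mathcal P$. Lexicographic optimisation finds an integer point $y\in\mathcal P$.

**Step 5: parity.** We claim that if the residual graph for $y$ has no perfect matching, then neither does that for any other choice.

In $J$ itself, the non-neighbours of a core vertex induce a bipartite graph. Use the proof of (C), except that for $v\in L$ we put all other nodes of $L$ in $K^-$, and symmetrically for $R$.

Suppose the residual graph has no perfect matching. By the Gallai–Edmonds theorem, deleting some set $Y$ leaves at least $|Y|+2$ factor-critical components. Hall's inequalities allow at most $|Y|$ of them to be singletons. So two contain odd cycles.

Every residual vertex outside $Y$ is anticomplete to one of these cycles, and is therefore non-core. Any other choice leaves the same non-core vertices and the same total number of vertices. It thus has the same odd components after deleting $|Y|$ vertices, and has no perfect matching. One matching computation therefore finishes the algorithm. ∎

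### 5.3 Proof of Proposition 10

Fix a $t$-partition as in Lemma 11, and call it the *reference partition*. If it has no active gate, apply Lemma 12(i) with all irregular counts zero.

Otherwise, guess the origin in Lemma 11(b) and all counts located in $[-12,12]$. Call these the *base counts*. Require every other irregular count to be zero unless its gate lies in $[0,N-10]$.

**The decomposition.** For each vertex $v$, the indices $i$ with $v\in Q_{q_i}$ form an initial or final segment of $\{1,\dots,s\}$. By Lemma 11(a), the ends of a $J$-edge of the reference partition have complementary sets of indices. Hence every such edge either lies in one of the disjoint sets
$$S_i=Q_{q_i}\mathbin\triangle Q_{q_{i+1}},$$
or joins $O_1=Q_0\cap Q_{q_s}$ to $O_0=V\setminus(Q_0\cup Q_{q_s})$.

**The algorithm.** A *state* consists of:

- a gate $q\in[0,N-10]$;
- the counts located within distance three of $q$, consistent with the base counts;
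- the total number of triangles located in $[0,q]$.

There are polynomially many states. The base counts determine the initial state at $0$.

For consistent states at $q<q'$, prescribe the counts given by the two states and the base. Set all other irregular counts in $[q-3,q'+3]$ to zero. The states determine the sum of the triangle counts in this range. Draw an arc between the states if the hypotheses of Lemma 12(ii) hold and it finds a solution. Store that solution.

For each reachable state, keep one path from the initial state. Prescribe the counts along this path and the base counts, and set the remaining irregular counts to zero. If its hypotheses hold, apply Lemma 12(i) with total $t$. Any solution found is a $t$-partition.

**Correctness.** The reference partition gives a path to a state at $q_s$. The algorithm may have stored a different path to that state. Form a hybrid count vector, using the stored counts where they are defined and the reference counts elsewhere.

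The two vectors differ only at locations in $(12,q_s-3)$, and have the same number of triangles there. A local condition involving such a location lies within the range of one stored transition. Thus the hybrid satisfies all local conditions and has $t$ triangles. Its prescriptions also satisfy the hypotheses of Lemma 12(i).

The stored transitions give perfect matchings on residual sets that partition the residual part of $Q_0\mathbin\triangle Q_{q_s}$. It remains to match the residual part of $O_0\cup O_1$.

An irregular edge located in $(12,q_s-3)$ avoids $O_0\cup O_1$. A triangle located there has exactly one vertex in $O_0\cup O_1$. That vertex belongs to the set $C^*\subseteq O_0$ of core vertices lying inside
$$[2N+12,\ 2N+q_s-3].$$
Hence the hybrid changes only which vertices of $C^*$ remain, and not their number.

The arcs of $O_1$ lie inside $[q_s-1,N+1]$. By (F1), $C^*$ is complete to $O_1$ in $J$. So the reference matching between $O_0$ and $O_1$ transfers to the hybrid.

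Finally, for each fan use the leaf choice from the part containing its set $X$. If that part prescribes none, choose arbitrarily. Within every other part, the fan's sets $R$ and $L$ each consist of twins, so only their residual sizes matter. The matchings therefore combine, and the final application of Lemma 12 succeeds. ∎

## 6. Proof of Theorem 1

Apply (R1) and (R2), and consider each resulting graph. Lemma 4 handles cases (a) and (b) of Theorem 3. In the other cases it suffices to compute a maximum matching in $H$ and, if $H$ has a triangle, to find $t$-partitions.

Propositions 8 and 10 handle case (c). In case (d) we may therefore assume that $\Pi$ is not 3-colourable. By Theorem 5(c), either Proposition 6 applies or $\Pi$ is a cycle of triangles $X_1,\dots,X_{2n}$. If $n<100$, the singleton sets $\hat X_{2i}$ meet all triangles, so Proposition 6 again applies. If $n\ge100$, use Propositions 8 and 10.

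We need not determine which outcome holds. Run each procedure for its polynomial time bound, check the colourings produced, and keep the best. At least one is optimal. Undoing the reductions gives an optimal colouring of the input. ∎

Of the three minimal open cases of Lozin and Malyshev, only $(C_4,4K_1)$ remains.
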